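\documentclass[preprint]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{Hyperbolicity of the Groups $H(n,3)$ and Natural HNN Extensions of Cyclically Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Howie and Williams that the group $H(n,3)$, with relations $x_ix_{i+3}=x_{i+1}$ (subscripts mod~$n$), is hyperbolic for $n\geq 11$, $n\neq 12,14$. Their case analysis of the neighbourhoods of vertices of degrees 5, 8 and 9 in a van Kampen diagram is replaced by one rule, read off from four consecutive corners. The proof applies to every $n\geq 11$, including the values $n=12,14$, which had been settled by computer. We also obtain their exact sequence of second homotopy groups for natural HNN extensions from a single Fox derivative.
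\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Building on~\cite{GilbertHowie},\cite{SV}, Howie and Williams~\cite{HW} studied the Labelled Oriented Graph (LOG) groups of tadpole graphs, which are natural HNN extensions of cyclically presented groups. Among the cyclically presented groups that occur are the groups $H(n,3)$ of~\cite{GilbertHowie}, given by
\[\mathcal{H}(n,3)=\pres{x_1,\ldots ,x_n}{x_ix_{i+3}=x_{i+1}\ (1\leq i\leq n)}\]
(subscripts mod~$n$). These presentations fail the small cancellation condition T(6), but by~\cite[Theorem~13]{HW} the groups are hyperbolic for $n\geq 11$, $n\neq 12,14$. Our main purpose is to give a simpler proof of that theorem, and we do so in Section~\ref{sec:hyp}, for all $n\geq 11$. In Section~\ref{sec:pi2}, which is independent of Section~\ref{sec:hyp}, we also give a short proof of the principal structural result of that paper,~\cite[Theorem~7]{HW}, which compares the second homotopy groups of a cyclic presentation and of a presentation of its natural HNN extension. No result of~\cite{HW} is assumed.

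\section{Preliminaries}\label{sec:prelims}

For a word $w$ in $x_1,\ldots ,x_n$, the \emph{cyclic presentation} $\mathcal{G}_n(w)$ has these generators, and its $n$ relators are the images of $w$ under the powers of the \emph{shift} $x_i\mapsto x_{i+1}$. It defines the group $G_n(w)$, whose \emph{natural HNN extension} is $\widehat{G}_n(w)=G_n(w)\rtimes\langle c\rangle$, where $c$ has infinite order and $cx_ic^{-1}=x_{i+1}$. (Our $c$ is the inverse of the stable letter in~\cite{HW}.) The element $c^n$ is central.

We identify a presentation with its 2-complex. By the Hurewicz theorem its second homotopy group is the kernel of the cellular boundary map $\partial_2$ of its universal cover, and the matrix of $\partial_2$ consists of the Fox derivatives of the relators~\cite[Section~II.5]{Brown}. The shift is a cellular automorphism of $\mathcal{G}_n(w)$. Letting $c$ act as the lift that fixes the base vertex, we obtain an action of $\widehat{G}_n(w)/\langle c^n\rangle$ on the universal cover which is free and transitive on the 1-cells and on the 2-cells. This makes $\pi_2(\mathcal{G}_n(w))$ a $\Z\widehat{G}_n(w)$-module.

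A diagram over a presentation is \emph{reduced} if no two of its faces are mirror images across a common edge. Every freely reduced word that represents the identity is the boundary label of a reduced van Kampen diagram~\cite[Chapter~V]{LyndonSchupp}. If the presentation is finite and the number of faces in such a diagram is bounded by a linear function of the length of the word, then the group is hyperbolic~\cite[Theorem~III.$\Gamma$.2.6]{BridsonHaefliger}.

\section{Second homotopy groups and natural HNN extensions}\label{sec:pi2}

The proof of the following theorem in~\cite{HW} constructs a spherical diagram, attaches a 3-cell along it, and retracts the infinite cyclic cover of the resulting 3-complex. Instead we identify both homotopy groups in terms of one left ideal of the group ring. The passage to $\widehat{G}_n(w)/\langle c^n\rangle$ is a standard device; see~\cite{GilbertHowie},\cite{Bogley}.

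\begin{theorem}[{\cite[Theorem~7]{HW}}]\label{thm:pi2}
Let $K=\pres{a,c}{U,[a,c^n]}$, where $U=a^{\alpha_1}c^{\gamma_1}\ldots a^{\alpha_k}c^{\gamma_k}$, $\sum\alpha_i=1$ and $\sum\gamma_i=0$. Put $G=\pi_1(K)$ and
\[w=x_1^{\alpha_1}x_{1+\gamma_1}^{\alpha_2}\ldots x_{1+\gamma_1+\cdots+\gamma_{k-1}}^{\alpha_k}.\]
\begin{enumerate}
\item[(a)] The Hurewicz map $\pi_2(K)\to H_2(K)$ is onto, and $H_2(G)=0$.
\item[(b)] $G\cong\widehat{G}_n(w)$, and the commutator subgroup $G'$ corresponds to $G_n(w)$.
\item[(c)] There is an exact sequence of $\Z G$-modules, split over $\Z G'$,
\[0\to\Z G\to\pi_2(K)\to\pi_2(\mathcal{G}_n(w))\to 0.\]
\item[(d)] If this sequence splits over $\Z G$ then $\pi_2(\mathcal{G}_n(w))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\widehat{G}_n(w)=\pres{x_1,\ldots ,x_n,c}{w,\ cx_ic^{-1}=x_{i+1}\ (1\leq i\leq n)}$ put $a=x_1$ and eliminate $x_i=c^{i-1}ac^{1-i}$ for $2\leq i\leq n$. The last relation becomes $[a,c^n]=1$, so the formula for $x_i$ holds for all integers $i$, and $w$ telescopes to $U$. Thus $G=\widehat{G}_n(w)$. The subgroup $G_n(w)$ is the normal closure of $a$ and has abelian quotient, while the exponent sums in $U$ show that $a\in G'$. This proves~(b).

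Let $R=\Z G$, $z=c^n$ and $u=\partial U/\partial a\in R$. As $c$ has infinite order, neither $1-c$ nor $1-z$ is a zero-divisor. A 1-cycle $(r,s)\in R^2$ in the universal cover of $K$ satisfies $r(a-1)+s(c-1)=0$, so it vanishes as soon as $r=0$. Hence only the derivatives with respect to $a$ are needed to find $\ker\partial_2$. That of $[a,c^n]=aza^{-1}z^{-1}$ is $1-z$, so
\[\pi_2(K)=\{(p,q)\in R^2\ |\ pu+q(1-z)=0\}.\]
This contains $(z-1,u)$, whose augmentation $(0,1)$ generates $H_2(K)=0\oplus\Z$. Since $H_2(G)$ is the cokernel of the Hurewicz map, (a) follows. Moreover $q$ is determined by $p$, so with $J=R(1-z)$ we have
\[\pi_2(K)\cong I=\{p\in R\ |\ pu\in J\}.\]

By Section~\ref{sec:prelims}, the 1-chains and the 2-chains of the universal cover of $\mathcal{G}_n(w)$ are each free of rank one over $\Z[G/\langle z\rangle]=R/J$. As bases take the lifts $e$ of $x_1$ and $f$ of $w$ at the base vertex. If a letter $a$ (resp.\ $a^{-1}$) of $U$ follows the prefix $g$, then the corresponding letter of $w$ contributes $ge$ (resp.\ $-ga^{-1}e$) to $\partial_2f$. Therefore $\partial_2f=ue$, and $\pi_2(\mathcal{G}_n(w))\cong I/J$.

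Since $J\cong R$, the sequence in~(c) is $0\to J\to I\to I/J\to 0$. Now $R/J$ is a free $\Z G'$-module with basis $1,c,\ldots ,c^{n-1}$, so $R\to R/J$ has a $\Z G'$-linear section, and any section carries $I/J$ into $I$. This proves~(c). Finally, $1-z$ annihilates $I/J$ but annihilates no non-zero element of $I$, so every $R$-linear map $I/J\to I$ is zero. This proves~(d).
\end{proof}

\section{Hyperbolicity of the groups $H(n,3)$}\label{sec:hyp}

The group $H(n,3)$ is now known to be hyperbolic for all $n\geq 9$. As recorded by Chinyere and Williams~\cite[Section~2.3]{CW}, this rests on~\cite[Theorem~13]{HW} together with machine computations for $n=9,10,12,14$. The proof in~\cite{HW} examines the cycles of lengths 5, 8 and 9 in the star graph, and in each case fills in the surrounding faces to bound the number of neighbours of degree~5.

From that proof we keep the names X, Y, Z for the three kinds of corner, and the aim of assigning angles that total at most $179^\circ$ in each face and at least $360^\circ$ at each interior vertex. What is new is the rule for assigning them. Distribution of curvature is a well established method (see~\cite{ChalkEdjvet}), and observation~(i) below has a relative in Chalk's work on the Fibonacci groups, where certain edges to vertices of degree~5 are shown not to be consecutive~\cite[Lemma~2]{Chalk}.

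\begin{theorem}\label{thm:hyp}
Suppose $n\geq 11$. A reduced van Kampen diagram over $\mathcal{H}(n,3)$ with boundary length $N\geq 1$ has at most $180(N-2)$ faces. In particular, $H(n,3)$ is hyperbolic.
\end{theorem}

\begin{proof}
Say that a face has \emph{type} $i$ (mod~$n$) if it carries the relation $x_ix_{i+3}=x_{i+1}$, and call its side $x_i$ its \emph{base}. Name its corners X, Y, Z so that its sides are
\[\mathrm{Z}\xrightarrow{\ x_i\ }\mathrm{X},\qquad \mathrm{X}\xrightarrow{\ x_{i+3}\ }\mathrm{Y},\qquad \mathrm{Z}\xrightarrow{\ x_{i+1}\ }\mathrm{Y}.\]
At a vertex of the diagram, record an edge labelled $x_j$ as $x_j$ if it points in and as $x_j^{-1}$ if it points out. The corners of a face of type $i$ then join
\[\mathrm{X}:\ \{x_i,x_{i+3}^{-1}\},\qquad \mathrm{Y}:\ \{x_{i+1},x_{i+3}\},\qquad \mathrm{Z}:\ \{x_i^{-1},x_{i+1}^{-1}\}.\]
These $3n$ pairs are the edges of the star graph.

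Because the diagram is reduced, the corners around an interior vertex form a closed path in the star graph without backtracking. Let $p,q,r$ be the numbers of X, Y, Z corners in this path. Two X corners are never consecutive, so $p$ is even, and if $p>0$ the X corners separate $p/2$ non-empty runs of Y corners from $p/2$ non-empty runs of Z corners. Along a run the subscript changes by a constant step, which is $\pm 2$ for Y and $\pm 1$ for Z. The changes at the X corners are alternately $3$ and $-3$. Hence
\begin{equation}\label{eq:cong}
\pm 2q\pm r\equiv 0 \pmod n\qquad\text{if } p\leq 2,
\end{equation}
where the signs are those of the steps.

Call an interior vertex \emph{short} if $p\leq 2$ and $2q+r<n$. At a short vertex~(\ref{eq:cong}) is an equality of integers. So $r=2q\geq 2$, $p=2$, and the subscripts rise along one run and fall along the other. Read the path in the direction in which they rise along the Z run. At the end of that run we see, for some $j$,
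\begin{equation}\label{eq:path}
x_{j-2}^{-1}\ \xrightarrow[\ j-2\ ]{\mathrm{Z}}\ x_{j-1}^{-1}\ \xrightarrow[\ j-1\ ]{\mathrm{Z}}\ x_{j}^{-1}\ \xrightarrow[\ j-3\ ]{\mathrm{X}}\ x_{j-3}\ \xrightarrow[\ j-6\ ]{\mathrm{Y}}\ x_{j-5},
\end{equation}
where under each corner we have written the type of its face. At every short vertex, \emph{mark} the two middle corners of~(\ref{eq:path}). We need two observations.

\begin{itemize}
\item[(i)] \emph{No face has two marked corners.} Indeed, by~(\ref{eq:path}), if a face of type $i$ has its Z corner marked then the face across its base has type $i-1$, whereas if it has its X corner marked then the face across its base has type $i-3$.

\item[(ii)] \emph{If a face has a marked corner then its Y corner is next to another Y corner.} Indeed, the faces of the two marked corners in~(\ref{eq:path}) share the edge $x_j$. This is the base of neither, so its head is the Y corner of both.
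\end{itemize}

By~(i) we may assign angles as follows. Each face has angle sum $179^\circ$.
\[
\begin{array}{l|ccc}
 & \mathrm{X} & \mathrm{Y} & \mathrm{Z}\\ \hline
\text{no corner marked} & 12^\circ & 134^\circ & 33^\circ\\
\text{X marked} & 12^\circ+68^\circ & 66^\circ & 33^\circ\\
\text{Z marked} & 12^\circ & 66^\circ & 33^\circ+68^\circ
\end{array}
\]
By~(ii), a run consisting of a single Y corner has angle $134^\circ$, so every Y run has total angle at least $132^\circ$. Every interior vertex falls under one of three cases, and in each its angle sum is at least $360^\circ$.

\begin{itemize}
\item If $p\geq 4$, the sum is at least $4\cdot 12+2\cdot 132+2\cdot 33=378$.
\item If $2q+r\geq n$, the sum is at least $66q+33r\geq 33n\geq 363$.
\item If the vertex is short, its X and Z corners contribute $2\cdot 12+2q\cdot 33+2\cdot 68=160+66q$. The sum is therefore $226+134=360$ when $q=1$, and at least $292+132$ when $q\geq 2$.
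\end{itemize}

Let the diagram have $V$ vertices, $E$ edges and $F$ faces. At least $V-N$ vertices are interior and all angles are positive, so $360(V-N)\leq 179F$. From $V-E+F=1$ and $2E=3F+N$ we get $V=1+(F+N)/2$. Substituting gives $F\leq 180(N-2)$.
\end{proof}

We close by recovering~\cite[Corollaries~14 and~15]{HW}, again for all $n\geq 11$. Recall that a group is \emph{SQ-universal} if every countable group embeds in one of its quotients.

\begin{corollary}\label{cor:SQ}
For $n\geq 11$ the group $H(n,3)$ is torsion-free and SQ-universal.
\end{corollary}

\begin{proof}
The same angles can be assigned in a reduced spherical diagram, where they give $360V\leq 179F$, contrary to $V=2+F/2$. A presentation with no reduced spherical diagram is aspherical~\cite{Gersten}, so $H(n,3)$ is torsion-free. (Asphericity was first proved in~\cite[Theorem~3.2]{GilbertHowie}.) The group has Euler characteristic $1-n+n=1$, so it is not infinite cyclic, and it is non-trivial because Theorem~\ref{thm:hyp} excludes $N=1$. A torsion-free virtually cyclic group is trivial or infinite cyclic. Hence the hyperbolic group $H(n,3)$ is not virtually cyclic, and all such groups are SQ-universal~\cite{Olshanskii},\cite{Delzant}.
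\end{proof}

The next argument is the height lemma of Martino~\cite[Lemma~2.1.2]{Martino}.

\begin{corollary}\label{cor:conj}
For $n\geq 11$ the conjugacy problem is solvable in the natural HNN extension $\widehat{H}(n,3)$.
\end{corollary}

\begin{proof}
The group $Q=\widehat{H}(n,3)/\langle c^n\rangle$ contains $H(n,3)$ with index $n$. It is therefore hyperbolic, and so has solvable conjugacy problem~\cite[Section~III.$\Gamma$.2]{BridsonHaefliger}. If $g,h\in\widehat{H}(n,3)$ have conjugate images in $Q$, then $g$ is conjugate to $hc^{nl}$ for some $l$, and $l=0$ when $g$ and $h$ have the same exponent sum in $c$. Thus $g$ and $h$ are conjugate exactly when these exponent sums agree and their images in $Q$ are conjugate.
\end{proof}

\end{document}
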